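\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\tr}{Tr}
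\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}
\title{Exotic coactions and nonsingular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 22D10, 37A40, 43A30}
\keywords{group $C^*$-algebra, coaction, Fourier-Stieltjes algebra, weak containment, Koopman representation}

\begin{abstract}
Every large ideal $E$ of the Fourier-Stieltjes algebra of a locally compact group $G$ gives a group $C^*$-algebra with a comultiplication, which need not be injective.
For second countable $G$ we classify the ideals for which it is injective: they are the ideals generated by Koopman representations of nonsingular $G$-spaces $X$ such that $X\times X$ is an amenable extension of $X$.
More generally, we characterize the $E$-normal coactions for every $E$, and deduce versions of Nakayama's lemma and Krull's intersection theorem.
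For countable $G$ we also show that, on positive functions, the norms defined by the powers of any large ideal converge to the norm in a Koopman representation.
As an application we answer the closing question of \emph{Exotic coactions} by Kaliszewski, Landstad, and Quigg: for $\Symp_4(\Z)$, neither the mixing ideal nor the weakly mixing ideal is the closed span of its square.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Between the full and reduced $C^*$-algebras of a locally compact group $G$ there may be many other completions.
Those to which the canonical coaction descends are the algebras $C^*_E(G)=C^*(G)/{}^\perp E$, where $E$ is a \emph{large ideal} of the Fourier-Stieltjes algebra $B(G)$, that is, a nonzero weak* closed translation-invariant ideal \cite{graded}.
Each has a comultiplication $\Delta^E$, given by the commutative diagram
\[
\xymatrix@C+15pt{
C^*(G) \ar[r]^-{\delta_G} \ar[d]_{q_E}
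&M(C^*(G)\otimes C^*(G)) \ar[d]^{q_E\otimes q_E}
\\
C^*_E(G) \ar[r]_-{\Delta^E}
&M(C^*_E(G)\otimes C^*_E(G)).
}
\]
At the two extremes $\Delta^E$ is injective, because of the trivial representation in the full case and Fell's absorption principle in the reduced case.
In between it need not be.
Kaliszewski, Landstad, and Quigg \cite[Corollary~7.9]{KLQ} showed that $\Delta^E$ is injective exactly when $E$ is \emph{idempotent}, meaning that the products of two elements of $E$ span a weak* dense subspace of $E$.
Using a theorem of Okayasu \cite{okayasu}, they found that this fails for the $\ell^p$-completions \cite{BG} of free groups when $2<p<\infty$.
We ask: which large ideals are idempotent?

Idempotence of $E$ says that a faithful representation $\pi$ of $C^*_E(G)$ is weakly contained in $\pi\otimes\pi$.
There is one evident way for this to happen.
A point of a set can be copied, and so the diagonal map embeds $\ell^2(G/\Lambda)$ in its tensor square for every open subgroup $\Lambda$.
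More generally, suppose that $G$ acts nonsingularly on a measure space $X$, and that the points $x\in X$ can be assigned absolutely continuous probability measures $p_n(x)$ on $X$ in an asymptotically equivariant way.
We then call $X$ \emph{self-amenable}.
The Koopman representation $\kappa_X$ of such a space generates an idempotent ideal $E_X$.

Our main result is that there are no other examples.
For every second countable $G$,
\[
\Delta^E\text{ is injective}
\quad\Longleftrightarrow\quad
E=E_X\text{ for a self-amenable $G$-space $X$},
\]
and two such spaces give the same ideal exactly when each is amenable over the other (Theorem~\ref{classification}).
No space or commutative algebra appears in the hypothesis, so the work lies in producing one.
The theorem is an analogue for ideals of Host's theorem \cite{host}, according to which the idempotent \emph{elements} of $B(G)$ come from open subgroups.
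For ideals, subgroups do not suffice (Proposition~\ref{subgroups}).

We prove the theorem in the setting of coactions.
Following \cite{KLQ}, a coaction $(A,\delta)$ is \emph{$E$-normal} if $(\id\otimes q_E)\circ\delta$ is faithful.
We show that, after stabilization, a coaction is $E$-normal if and only if it has a faithful representation carrying a system of imprimitivity over a self-amenable space $X$ with $E_X\subset E$ (Theorem~\ref{normal}).
Here $E$ is arbitrary.
It follows that $E$-normality depends only on the largest idempotent ideal $E^\circ$ contained in $E$, and that the transfinite powers of $E$ decrease to $E^\circ$.
The stated goal of \cite{KLQ} was to classify the coactions determined by large ideals; Buss and Echterhoff \cite{BusEch} showed that not all coactions are.
We obtain such a classification for the coactions that are $E$-determined and $E$-normal for the same $E$ (Corollary~\ref{determined}).
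We do not classify all large ideals.

For countable groups, the ordinary powers of an ideal are also governed by a nonsingular action.
Given any unitary representation $\pi$, we construct a $G$-space $X$ such that
\[
\lim_{n\to\infty}\ \sup_\sigma\bigl\|(\pi^{\otimes n}\otimes\sigma)(f)\bigr\|=\|\kappa_X(f)\|
\qquad\text{for all }0\le f\in\ell^1(G),
\]
where $\sigma$ runs through all unitary representations (Theorem~\ref{powers}).
Thus a representation that is not dominated by a suitable Koopman representation cannot lie in all powers of an ideal.
We apply this to the Weil representation to answer \cite[Question~8.5]{KLQ}.
That question asks whether the weak* closure of $B(G)\cap C_0(G)$, and the ideal orthogonal to the almost periodic functions, are idempotent.
For $G=\Symp_{2m}(\Z)$ with $m\ge2$, neither is (Theorem~\ref{weil}).

The earlier classification results for large ideals that we know of concern particular groups whose unitary duals are well understood: $\SL_2(\R)$ \cite{wiersma}, $\SL_2(\C)$ \cite{siebenand}, and certain groups acting on trees \cite{HLS}.
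See \cite{ABSW} for recent work on exotic completions as quantum groups.
Our notion of amenability is a fibred form of Bekka's amenable representations \cite{bekka}, and for Koopman representations it is a Reiter condition for Zimmer's amenable pairs \cite{zimmer}.
The passage from such conditions to weak containment is familiar; see \cite{AD}, and \cite{BEW} for the case $E=B_r(G)$ with coefficients.
Our contribution is the converse.
The tools borrowed from quantum statistical mechanics and quantum information are credited where they are used.

Section~\ref{prelim} fixes notation, and Section~\ref{actions} introduces self-amenable actions and proves the easy implications.
In Section~\ref{factor} we turn the approximate relation $\rho\prec\rho\otimes\pi$ into an exact infinite tensor factorization, and show that the action on its tail is self-amenable.
The classification follows in Section~\ref{Enormal}.
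Section~\ref{tensor} treats tensor powers, and Section~\ref{counter} contains the counterexamples.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a second countable locally compact group.
Coactions are full and nondegenerate, and $C^*$-tensor products are minimal.
The $C^*$-algebras carrying actions or coactions are nonzero and separable.
Their representations are nondegenerate and act on separable Hilbert spaces; the only exceptions to separability are the ultraproducts in Section~\ref{tensor}.
We write $\prec$ for weak containment and $\LL(H)$ for the bounded operators on $H$.
A \emph{density operator} is a positive operator of trace one.

For $S\subset B(G)$, let $[S]$ be the weak* closed span.
Every large ideal $E$ contains $B_r(G)$ \cite[Lemma~3.14]{graded}, and we write $\|\cdot\|_E$ for the norm of $C^*_E(G)$.
For a unitary representation $\pi$ of $G$, let $E_\pi$ be the smallest large ideal containing the coefficients of $\pi$.
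Every large ideal has this form.
Since multiplication in $B(G)$ is separately weak* continuous, we have $[E_\pi E_{\pi'}]=E_{\pi\otimes\pi'}$.
For the same reason, if $\sigma$ is faithful on $C^*(G)$ then $\pi\otimes\sigma$ is a faithful representation of $C^*_{E_\pi}(G)$.

A coaction $(A,\delta)$ makes $A$ a $B(G)$-module by $f\cdot a=(\id\otimes f)\circ\delta(a)$.
As in \cite[Section~3]{KLQ}, put
\[
\JJ(E)=\JJ_\delta(E)=\{a\in A:E\cdot a=\{0\}\}=\ker(\id\otimes q_E)\circ\delta.
\]
The coaction is \emph{$E$-normal} if $\JJ(E)=\{0\}$.
We have
\begin{equation}\label{kernel}
\JJ(E_\pi)=\ker(\id\otimes\pi)\circ\delta.
\end{equation}
Indeed, suppose that $f\cdot a=0$ for all coefficients $f$ of $\pi$.
Then $(gf)\cdot a=g\cdot(f\cdot a)=0$ for all $g\in B(G)$, so $(\id\otimes(\pi\otimes\sigma))\circ\delta(a)=0$ with $\sigma$ as above, and $a\in\JJ(E_\pi)$.
The other inclusion is clear.

We call $(A,\delta)$ a \emph{dual coaction} if $A$ is a quotient of a full crossed product $B\rtimes_\alpha G$ and $\delta$ is induced by $\widehat\alpha$.
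The case $B=\C$ includes the algebras $C^*_E(G)$.
Every coaction becomes dual after stabilization, by means of the canonical surjection
\[
\Phi:(A\rtimes_\delta G)\rtimes_{\widehat\delta}G\to A\otimes\KK(L^2(G)).
\]
For the resulting coaction on $A\otimes\KK$, the ideal attached to $E$ is $\JJ_\delta(E)\otimes\KK$; see \cite[Remark~2.3 and the proof of Theorem~4.6]{KLQ}.
So stabilization does not affect $E$-normality.

Let $(A,\delta)$ be a dual coaction.
A representation $\rho$ of $A$ is given by a covariant pair $(\rho_B,U)$.
For a unitary representation $\pi$ of $G$, put $\rho*\pi=(\rho\otimes\pi)\circ\delta$.
This is the representation of $A$ given by the pair $(\rho_B\otimes1,U\otimes\pi)$.
If $\rho$ is faithful, then $\ker(\rho*\pi)=\JJ(E_\pi)$ by \eqref{kernel}, and hence
\begin{equation}\label{absorbs}
\delta\text{ is $E_\pi$-normal}\quad\Longleftrightarrow\quad\rho\prec\rho*\pi.
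\end{equation}
In particular, the coaction on $C^*_F(G)$ is $E$-normal if and only if $[EF]=F$.

\begin{lem}\label{voiculescu}
Let $\rho\prec\rho'$ be representations of $A$ on $K$ and $K'$, with $\rho'$ of infinite multiplicity.
There are isometries $V_j:K\to K'$ such that
\[
\|V_j\rho(m)\zeta-\rho'(m)V_j\zeta\|\to0\qquad\text{for all }m\in M(A),\ \zeta\in K.
\]
The convergence is uniform as $m$ runs through the image of a compact subset of $G$.
\end{lem}

\begin{proof}
By Voiculescu's theorem \cite{voiculescu}, $\rho'\oplus\rho$ is approximately unitarily equivalent to $\rho'$.
This gives isometries with $\|V_j\rho(a)-\rho'(a)V_j\|\to0$, uniformly for $a$ in compact subsets of $A$.
It suffices to treat $\zeta=\rho(a)\eta$, and for this we apply the preceding statement to $a$ and to the elements $ma$.
\end{proof}

We also need the inequalities of Powers-St\o rmer \cite{PS} and Araki-Yamagami \cite{AY}.
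For positive trace-class operators $d,d'$, and for Hilbert-Schmidt operators $S,T$ between two Hilbert spaces,
\begin{align}
\|d^{1/2}-d'^{1/2}\|_2^2&\le\|d-d'\|_1,\label{PS}\\
\bigl\||S^*|-|T^*|\bigr\|_2&\le\sqrt2\,\|S-T\|_2,\label{AY}
\end{align}
where $|T^*|=(TT^*)^{1/2}$.

\section{Self-amenable actions}\label{actions}

A \emph{$G$-space} is a standard probability space $(X,\mu)$ with a Borel action of $G$ preserving the class of $\mu$.
Write $s\mu$ for the image of $\mu$ under $s\in G$, and put
\[
r_s=\frac{d(s\mu)}{d\mu},\qquad (s\cdot f)(x)=f(s^{-1}x),\qquad \kappa_X(s)f=r_s^{1/2}\,(s\cdot f).
\]
Thus $\kappa_X$ is the Koopman representation on $L^2(X)$.
We abbreviate $E_{\kappa_X}$ to $E_X$.

\begin{defn}
Let $(A,\delta)$ be a dual coaction.
A representation $\rho=(\rho_B,U)$ of $A$ is \emph{based on $X$} if there is a normal unital homomorphism $\theta:L^\infty(X)\to\rho_B(B)'$ with $U_s\theta(f)U_s^*=\theta(s\cdot f)$.
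\end{defn}

In this situation each vector $\zeta$ defines a measure $\mu_\zeta\ll\mu$ by $\int f\,d\mu_\zeta=\<\theta(f)\zeta,\zeta\>$, and $\mu_{U_s\zeta}=s\mu_\zeta$.

\begin{defn}\label{amenable}
A unitary representation $\pi$ of $G$ on $H$ is \emph{amenable over $X$} if there are measurable maps $d_n$ from $X$ to the density operators on $H$ such that
\[
\int_X\|d_n(sx)-\pi_sd_n(x)\pi_s^*\|_1\,d\mu(x)\to0
\]
uniformly for $s$ in compact sets.
We write $X\preceq Y$, and say that $Y$ is amenable over $X$, if $\kappa_Y$ is amenable over $X$.
We call $X$ \emph{self-amenable} if $X\preceq X$.
\end{defn}

The integrands are bounded, so the convergence persists if $\mu$ is replaced by a finite measure absolutely continuous with respect to $\mu$.

The relation $X\preceq Y$ has a purely measure-theoretic description.
It holds if and only if there are measurable maps $p_n$ from $X$ to the absolutely continuous probability measures on $Y$ such that
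\begin{equation}\label{reiter}
\int_X\|p_n(sx)-sp_n(x)\|\,d\mu(x)\to0
\end{equation}
uniformly on compact sets.
To obtain $p_n(x)$, restrict the state defined by $d_n(x)$ to $L^\infty(Y)$.
To obtain $d_n(x)$, take the rank-one projection onto the square root of the density of $p_n(x)$.

\begin{ex}\label{examples}
The following spaces are self-amenable, with an exactly equivariant map $p$:
\begin{enumerate}
\item $G/\Lambda$ for an open subgroup $\Lambda$, where $p(x)$ is the point mass at $x$;
\item a second countable locally compact group $L$ on which $G$ acts through a continuous homomorphism $G\to L$, where $p(x)=xp_0$ for a fixed absolutely continuous $p_0$.
\end{enumerate}
A point gives $E_X=B(G)$, and $X=G$ gives $E_X=B_r(G)$.
\end{ex}

\begin{lem}\label{absorption}
If $\rho$ is based on $X$ and $\pi$ is amenable over $X$, then $\rho\prec\rho*(\pi\otimes\bar\pi)$.
\end{lem}

\begin{proof}
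Let $\tau=\pi\otimes\bar\pi$ act on the Hilbert-Schmidt operators, and put $\xi_n(x)=d_n(x)^{1/2}$.
Decompose the space $K$ of $\rho$ as a direct integral over $X$.
Then $(V_n\zeta)(x)=\zeta(x)\otimes\xi_n(x)$ defines isometries $K\to K\otimes H\otimes\bar H$ intertwining $\rho_B$ with $\rho_B\otimes1$.
By covariance of $\theta$, the operator $(U_s\otimes\tau_s)V_nU_s^*$ is the isometry defined in the same way by the field $x\mapsto\tau_s\xi_n(s^{-1}x)$.
Hence
\[
\|(U_s\otimes\tau_s)V_n\zeta-V_nU_s\zeta\|^2=\int_X\|\tau_s\xi_n(x)-\xi_n(sx)\|_2^2\,d\mu_\zeta(x),
\]
which tends to $0$ uniformly on compact sets by \eqref{PS}.
It follows that $V_n^*(\rho*\tau)(a)V_n\to\rho(a)$ strongly, first for $a$ in the image of $C_c(G,B)$ and then for all $a\in A$.
\end{proof}

\begin{lem}\label{monotone}
If $\pi$ is amenable over $X$ and $E_\pi\subset E_{\pi'}$, then $\pi'$ is amenable over $X$.
\end{lem}

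\begin{proof}
We have $\pi\prec\pi'\otimes\sigma$ for some $\sigma$ of infinite multiplicity.
Take isometries $V_j$ from Lemma~\ref{voiculescu}, and let $T_j(d)$ be the partial trace of $V_jdV_j^*$ over the space of $\sigma$.
Each $T_j$ preserves density operators and is contractive for the trace norm.
For every density operator $d$ and compact $Q\subset G$,
\[
\sup_{s\in Q}\|T_j(\pi_sd\pi_s^*)-\pi'_sT_j(d)\pi_s'^*\|_1\to0.
\]
By dominated convergence, the same holds after substituting $d=d_n(x)$ and integrating over $X$, for each fixed $n$.
So the fields $T_{j(n)}\circ d_n$ satisfy Definition~\ref{amenable} if $j(n)$ grows fast enough.
\end{proof}

\begin{prop}\label{easy}
Let $X$ be self-amenable.
\begin{enumerate}
\item The ideal $E_X$ is idempotent.
\item $E_X\subset E_\pi$ if and only if $\pi$ is amenable over $X$.
\item For every dual coaction $(A,\delta)$, the ideal $\JJ(E_X)$ is the common kernel of the representations of $A$ based on $X$.
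\end{enumerate}
\end{prop}

\begin{proof}
The representation $\kappa=\kappa_X$ is based on $X$.
So if $\pi$ is amenable over $X$, then $\kappa\prec\kappa\otimes\pi\otimes\bar\pi$ by Lemma~\ref{absorption}, and therefore $E_X\subset[E_XE_\pi]\subset E_\pi$.
This proves one direction of (ii), and the case $\pi=\kappa$ proves (i).
The other direction of (ii) is Lemma~\ref{monotone}.

For (iii), let $\rho$ be based on $X$.
Then $\rho\prec\rho*(\kappa\otimes\bar\kappa)$, so $\rho$ vanishes on $\JJ(E_X)$.
On the other hand, for any faithful $\rho$ the representation $\rho*\kappa$ is based on $X$ and has kernel $\JJ(E_X)$.
\end{proof}

\section{Infinite factorizations}\label{factor}

Fix a dual coaction $(A,\delta)$ and a unitary representation $\pi$ of $G$ on $H$.

\begin{defn}
A \emph{$\pi$-factorization} of a representation $(\rho_B,U)$ of $A$ is a sequence of normal unital homomorphisms $\theta_k:\LL(H)\to\rho_B(B)'$, $k\ge1$, with mutually commuting ranges, such that
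\[
U_s\theta_k(T)U_s^*=\theta_k(\pi_sT\pi_s^*).
\]
\end{defn}

Thus $\pi$ splits off as a tensor factor infinitely often.
Infinite tensor products of representations, as in \cite{BC}, give examples, but we do not assume that there is a product vector.

\begin{prop}\label{factorization}
If $\rho\prec\rho*\pi$, then $\rho$ is weakly contained in a representation of $A$ that has a $\pi$-factorization.
\end{prop}

\begin{proof}
We may assume that $\rho$, acting on $K$, has infinite multiplicity.
Put $K_n=K\otimes H^{\otimes n}$ and $\rho_n=\rho*\pi^{\otimes n}$ for $n\ge0$.
Let $V_j:K\to K\otimes H$ be given by Lemma~\ref{voiculescu}.
For fixed $n$, the isometries $V_j\otimes1:K_n\to K_{n+1}$ satisfy
\begin{equation}\label{intertwine}
(V_j\otimes1)\rho_n(a)-\rho_{n+1}(a)(V_j\otimes1)\to0\quad\text{strongly, for all }a\in A.
\end{equation}
Indeed, the corresponding statement for the multiplier $i_B(b)i_G(s)$ is immediate on elementary tensors, and \eqref{intertwine} follows by integration over $G$ and density.

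Fix $a_0\in A$, $\zeta_0\in K$, and $\epsilon>0$.
Choose a dense sequence $(a_i)_{i\ge1}$ in $A$, and a dense sequence $(\zeta_{m,i})_{i\ge1}$ in each $K_m$.
We recursively choose isometries $W_n:K_n\to K_{n+1}$ of the form $V_j\otimes1$.
Suppose that $W_0,\dots,W_{n-1}$ have been chosen, and use them to regard $K_m$ as a subspace of $K_n$ for $m\le n$.
Let
\[
C_n=\{\zeta_0\}\cup\{\zeta_{m,i}:m,i\le n\}\subset K_n.
\]
Pick $e_n\in A$ with $\|\rho_n(e_n)\zeta-\zeta\|\le2^{-n}$ for $\zeta\in C_n$.
By \eqref{intertwine} we can choose $W_n$ so that
\begin{equation}\label{summable}
\|W_n\rho_n(a)\zeta-\rho_{n+1}(a)W_n\zeta\|\le\epsilon2^{-n}
\end{equation}
for all $\zeta\in C_n$ and $a\in\{a_0,\dots,a_n,e_0,\dots,e_n\}$.

Let $K_\infty$ be the completion of $\bigcup_nK_n$, and let $P_n$ be the projection onto $K_n$.
By \eqref{summable} and density, $\rho_n(a)P_n$ converges strongly for every $a\in A$.
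The limit $\rho_\infty$ is a $*$-homomorphism, because each map $a\mapsto\rho_n(a)P_n$ is.
It is nondegenerate, since $\|\rho_\infty(e_n)\zeta-\zeta\|\le(1+2\epsilon)2^{-n}$ for $\zeta\in C_n$.
Testing on vectors $\rho_\infty(a)\zeta$ now shows that
\begin{equation}\label{multipliers}
\rho_n(m)P_n\to\rho_\infty(m)\quad\text{strongly, for all }m\in M(A).
\end{equation}

For $n\ge k$, let $T\in\LL(H)$ act on $K_n$ in the $k$th copy of $H$ counted from the right.
The isometry $W_n$ intertwines these actions, so they define a normal unital homomorphism $\theta_k:\LL(H)\to\LL(K_\infty)$.
The ranges commute with each other.
On each $K_n$ with $n\ge k$, the map $\theta_k$ commutes with $B$ and is covariant for $\rho_n$.
By \eqref{multipliers} the same relations hold for $\rho_\infty$.
So $\rho_\infty$ has a $\pi$-factorization.

Finally, $\|\rho_\infty(a_0)\zeta_0-\rho(a_0)\zeta_0\|\le2\epsilon$.
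Let $(a_0,\zeta_0,\epsilon)$ run through a countable dense set, and take the direct sum of the resulting representations.
The sum has a $\pi$-factorization and weakly contains $\rho$.
\end{proof}

We now find the $G$-space.
It is the spectrum of the algebra of observables at infinity in the sense of Lanford and Ruelle \cite{LR}.
The idea of the proof is that a point $x$ of this space determines a state on a long and distant block of tensor factors, and that $x$ can be nearly recovered from this state.
Composing the two steps gives an approximate way of copying $x$.
The recovery must be almost equivariant, so we use a canonical one, the square-root measurement of quantum information theory \cite{HW}.

\begin{thm}\label{tail}
A representation with a $\pi$-factorization is based on a self-amenable $G$-space over which $\pi$ is amenable.
\end{thm}

\begin{proof}
Let $M_n$ be the von Neumann algebra generated by the ranges of the $\theta_k$ with $k>n$.
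Put $M=M_0$, and let $Z$ be its centre.
The first $n$ ranges generate a type~I factor whose relative commutant in $M$ is $M_n$.
Therefore
\[
Z=\bigcap_nM_n.
\]
Fix a faithful normal state $\phi$ on $M$.
The algebra $Z$ commutes with $\rho_B(B)$ and is normalized by $U$.
By Mackey's point realization theorem \cite{mackey}, we can identify $(Z,\phi|_Z)$ equivariantly with $L^\infty(X,\mu)$ for a $G$-space $X$.
Our representation is then based on $X$.

Choose unitaries $z_1,z_2,\ldots\in Z$ spanning a dense subspace of $L^2(X)$.
Since $Z\subset M_n$, the Kaplansky density theorem gives an $m=m(n)\ge1$ such that the factor $N_n$ generated by the ranges of $\theta_{n+1},\dots,\theta_{n+m}$ contains unitaries $u_{n,i}$ with
\begin{equation}\label{recover}
\phi\bigl((z_i-u_{n,i})(z_i-u_{n,i})^*\bigr)\le n^{-2}\qquad\text{for }i\le n.
\end{equation}
Identify $N_n$ with $\LL(H_n)$, where $H_n=H^{\otimes m}$.
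Then $G$ acts on $N_n$ by conjugation with $\tau=\pi^{\otimes m}$; we suppress the dependence of $\tau$ on $n$.
The algebra generated by $Z$ and $N_n$ is $Z\mathbin{\bar\otimes}N_n$.
So there is a measurable field $d_n$ of density operators on $H_n$ such that
\[
\phi(zT)=\int_Xz(x)\tr(d_n(x)T)\,d\mu(x)\qquad\text{for }z\in Z,\ T\in N_n.
\]

\emph{Step 1: the fields $d_n$ are asymptotically equivariant.}
Put
\[
\epsilon_n(s)=\int_X\|d_n(sx)-\tau_sd_n(x)\tau_s^*\|_1\,d\mu(x),
\]
and define a normal functional on $M$ by
\[
\psi_s(y)=\phi(U_s^*yU_s)-\phi(r_sy).
\]
The last term makes sense because the map $z\mapsto\phi(z\,\cdot)$ extends from $Z$ to a contraction $L^1(X)\to M_*$.
For $z\in Z$ and $T\in N_n$ we have
\[
\psi_s(zT)=\int_Xz(sx)\tr\Bigl(\bigl(\tau_sd_n(x)\tau_s^*-d_n(sx)\bigr)T\Bigr)\,d\mu(x).
\]
Thus $\psi_s$ vanishes on $Z$, and
\[
\epsilon_n(s)=\bigl\|\psi_s|_{Z\bar\otimes N_n}\bigr\|\le\bigl\|\psi_s|_{M_n}\bigr\|.
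\]
The right-hand side decreases to $0$, because any weak* cluster point of a sequence of contractions $y_n\in M_n$ lies in $Z$.
Since $s\mapsto\psi_s$ is norm continuous, Dini's theorem shows that $\epsilon_n\to0$ uniformly on compact sets.
Taking the partial trace of $d_n$ over all but one copy of $H$, we see that $\pi$ is amenable over $X$.

\emph{Step 2: an operator concentrated near the diagonal.}
Define
\[
\Psi_n:H_n\to L^2(X;H_n),\qquad(\Psi_nv)(x)=d_n(x)^{1/2}v,
\]
and put $R_n=|\Psi_n^*|$.
This is a positive Hilbert-Schmidt operator on $L^2(X;H_n)$.
Functions on $X$ act on this space by multiplication, and for $h\in L^\infty(X)$ we have
\begin{equation}\label{marginal}
\|hR_n\|_2=\|h\Psi_n\|_2=\|h\|_{L^2(X)}.
\end{equation}
By continuity, $hR_n$ and $h\Psi_n$ are defined and satisfy \eqref{marginal} for all $h\in L^2(X)$.

The square of $\|z_i\Psi_n-\Psi_nu_{n,i}\|_2$ is the left-hand side of \eqref{recover}.
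Moreover,
\[
|(z_i\Psi_n)^*|=z_iR_nz_i^*,\qquad|(\Psi_nu_{n,i})^*|=R_n.
\]
So \eqref{AY} gives $\|z_iR_n-R_nz_i\|_2\to0$ for each $i$.
By \eqref{marginal} we have $\|hR_n-R_nh\|_2\le2\|h\|_{L^2(X)}$, and hence
\[
\|hR_n-R_nh\|_2\to0\qquad\text{for all }h\in L^\infty(X).
\]
Now let $h\ge0$ be bounded.
The Hilbert-Schmidt distance from $hR_n$ to the positive operator $h^{1/2}R_nh^{1/2}$ tends to $0$.
Since $|(h\Psi_n)^*|=|(hR_n)^*|$, a second application of \eqref{AY} gives
\begin{equation}\label{modulus}
\bigl\||(h\Psi_n)^*|-hR_n\bigr\|_2\to0.
\end{equation}
By \eqref{AY} and \eqref{marginal}, the left-hand side is a $(1+\sqrt2)$-Lipschitz function of $h\in L^2(X)$, for every $n$.
Therefore \eqref{modulus} holds uniformly on compact sets of nonnegative functions in $L^2(X)$.

\emph{Step 3: $X$ is self-amenable.}
Write $\kappa=\kappa_X$, $h_s=r_s^{1/2}=\kappa(s)1$, and $W_s=\kappa(s)\otimes\tau_s$.
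Then
\[
(W_s\Psi_n\tau_s^*v)(x)=h_s(x)\,\tau_sd_n(s^{-1}x)^{1/2}\tau_s^*v,
\]
so \eqref{PS} gives $\|W_s\Psi_n\tau_s^*-h_s\Psi_n\|_2^2\le\epsilon_n(s)$.
We have $|(W_s\Psi_n\tau_s^*)^*|=W_sR_nW_s^*$.
Since $s\mapsto h_s$ is continuous into $L^2(X)$, it follows from \eqref{AY} and \eqref{modulus} that
\begin{equation}\label{Rinvariant}
\|W_sR_nW_s^*-h_sR_n\|_2\to0
\end{equation}
uniformly on compact sets.

The operator $R_n$ has a square-integrable kernel $R_n(x,y)$ whose values are Hilbert-Schmidt operators on $H_n$.
Define $\xi_n:X\to L^2(X)$ by
\[
\xi_n(x)(y)=\|R_n(x,y)\|_2.
\]
By \eqref{marginal}, $\xi_n(x)$ is a unit vector for almost every $x$.
The kernel of $W_sR_nW_s^*$ is
\[
h_s(x)h_s(y)\,\tau_sR_n(s^{-1}x,s^{-1}y)\tau_s^*.
\]
The reverse triangle inequality therefore gives
\begin{align*}
\|W_sR_nW_s^*-h_sR_n\|_2^2
&\ge\int_Xr_s(x)\,\|\kappa(s)\xi_n(s^{-1}x)-\xi_n(x)\|^2\,d\mu(x)
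\\&=\int_X\|\kappa(s)\xi_n(x)-\xi_n(sx)\|^2\,d\mu(x).
\end{align*}
By \eqref{Rinvariant}, the rank-one projections onto the vectors $\xi_n(x)$ show that $\kappa$ is amenable over $X$.
\end{proof}

\section{$E$-normal coactions}\label{Enormal}

The ideal $B_r(G)$ is idempotent, and so is the closed span of any family of idempotent large ideals.
This justifies the following definition.

\begin{defn}
The \emph{core} $E^\circ$ of a large ideal $E$ is the largest idempotent large ideal contained in $E$.
\end{defn}

\begin{thm}\label{normal}
Let $(A,\delta)$ be a dual coaction and $E$ a large ideal of $B(G)$.
The following are equivalent:
\begin{enumerate}
\item $\delta$ is $E$-normal;
\item $A$ has a faithful representation based on a self-amenable $G$-space $X$ with $E_X\subset E$;
\item $\delta$ is $E^\circ$-normal.
\end{enumerate}
For an arbitrary coaction the same holds with $A\otimes\KK$ in place of $A$ in \textup{(ii)}.
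\end{thm}

\begin{proof}
Assume (i).
Write $E=E_\pi$, and let $\rho$ be a faithful representation of $A$.
Then $\rho\prec\rho*\pi$ by \eqref{absorbs}.
By Proposition~\ref{factorization}, $A$ has a faithful representation with a $\pi$-factorization.
By Theorem~\ref{tail}, this representation is based on a self-amenable space $X$ over which $\pi$ is amenable.
Proposition~\ref{easy}(ii) gives $E_X\subset E$, so (ii) holds.

Assume (ii).
By Proposition~\ref{easy}, $\JJ(E_X)=\{0\}$ and $E_X$ is idempotent.
Hence $E_X\subset E^\circ$, and (iii) follows.

Finally, (iii) implies (i) because $E^\circ\subset E$.
The last statement follows by stabilization.
\end{proof}

\begin{thm}\label{classification}
The comultiplication of $C^*_E(G)$ is injective if and only if $E=E_X$ for a self-amenable $G$-space $X$.
For self-amenable $X$ and $Y$ we have
\[
E_X\subset E_Y\quad\Longleftrightarrow\quad X\preceq Y.
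\]
Thus $X\mapsto E_X$ induces an order isomorphism from the self-amenable $G$-spaces, modulo the relation $X\preceq Y\preceq X$, onto the idempotent large ideals of $B(G)$.
\end{thm}

\begin{proof}
Injectivity of $\Delta^E$ means that the coaction on $C^*_E(G)$ is $E$-normal, or equivalently that $[E^2]=E$.
Suppose this holds.
Theorem~\ref{normal} gives a faithful representation $U$ of $C^*_E(G)$ based on a self-amenable $X$ with $E_X\subset E$.
By Lemma~\ref{absorption} we have $U\prec U\otimes\kappa_X\otimes\bar\kappa_X$, so $E\subset E_X$.
The converse and the statement about inclusions are Proposition~\ref{easy}(i) and (ii).
\end{proof}

\begin{rem}
A Koopman representation is equivalent to its conjugate.
So if $\Delta^E$ is injective, then $E$ is closed under complex conjugation, and inversion in $G$ induces an anti-automorphism of $C^*_E(G)$.
\end{rem}

Next come the analogues of Nakayama's lemma and Krull's intersection theorem.
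Define transfinite powers by $E^{(1)}=E$ and $E^{(\alpha+1)}=[EE^{(\alpha)}]$, taking intersections at limit ordinals.
We write $E^\infty=\bigcap_n[E^n]$ for the first of these intersections.

\begin{cor}\label{nakayama}
Let $E$ and $F$ be large ideals of $B(G)$.
\begin{enumerate}
\item If $[EF]=F$, then $[E^\circ F]=F$; in particular $F\subset E^\circ$.
\item $E^{(\alpha)}=E^\circ$ for some countable ordinal $\alpha$.
\item If $G$ is countable and discrete and $E=E_\pi$, where the $C^*$-algebra $\pi(C^*(G))$ is exact, then $E^\infty=E^\circ$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem~\ref{normal} for $A=C^*_F(G)$.

For (ii), every $E^{(\alpha)}$ contains $E^\circ$, by induction.
The preannihilators form an increasing chain of closed ideals in the separable algebra $C^*(G)$.
So $E^{(\alpha+1)}=E^{(\alpha)}$ for some countable $\alpha$, and (i) applies.

For (iii), put $D=\pi(C^*(G))$.
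For $x\in C^*(G)$ and any large ideal $F$, the norm $\|x\|_{[EF]}$ is that of the image of $\delta_G(x)$ in $D\otimes C^*_F(G)$.
The ideals ${}^\perp[E^n]$ have dense union in ${}^\perp E^\infty$.
By exactness, $D\otimes C^*_{E^\infty}(G)$ is therefore the inductive limit of the algebras $D\otimes C^*_{[E^n]}(G)$.
Hence
\[
\|x\|_{[EE^\infty]}=\lim_n\|x\|_{[E^{n+1}]}=\|x\|_{E^\infty},
\]
and (i) applies with $F=E^\infty$.
\end{proof}

Recall that $(A,\delta)$ is \emph{$E$-determined from its maximalization} $(A^m,\delta^m)$ if the kernel of $A^m\to A$ is $\JJ_{\delta^m}(E)$.
By \cite[Theorem~4.6]{KLQ}, this holds if and only if $\ker\Phi$ is the ideal $\JJ(E)$ of the double crossed product.

\begin{cor}\label{determined}
For a coaction $(A,\delta)$ the following are equivalent:
\begin{enumerate}
\item for some large ideal $E$, the coaction is both $E$-determined from its maximalization and $E$-normal;
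\item for some self-amenable $G$-space $X$, the ideal $\ker\Phi$ is the common kernel of the representations of $(A\rtimes_\delta G)\rtimes_{\widehat\delta}G$ based on $X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{easy}(iii), Theorem~\ref{classification}, and the result just recalled, (ii) says that $\delta$ is determined from its maximalization by an idempotent ideal.

Assume (i).
The image of $\JJ_{\delta^m}(E^\circ)$ in $A$ lies in $\JJ_\delta(E^\circ)$, which is zero by Theorem~\ref{normal}.
So $\JJ_{\delta^m}(E^\circ)\subset\JJ_{\delta^m}(E)$.
The reverse inclusion is clear, and thus $\delta$ is $E^\circ$-determined.

Conversely, suppose that $\delta$ is determined by an idempotent ideal $E=E_\pi$.
If the image of $a\in A^m$ lies in $\JJ_\delta(E)$, then $E^2\cdot a=\{0\}$.
Applying \eqref{kernel} to $\pi\otimes\pi$ gives $a\in\JJ_{\delta^m}([E^2])=\JJ_{\delta^m}(E)$.
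So the image of $a$ is zero, and $\delta$ is $E$-normal.
\end{proof}

\section{Tensor powers}\label{tensor}

In this section $G$ is countable and discrete.
Without exactness, Corollary~\ref{nakayama} does not identify $E^\infty$.
Nevertheless, this ideal is always controlled by a $G$-space.

We first recall Herz's majorization principle \cite{herz}.
Let $U$ be a unitary representation of $G$ based on $X$.
For a vector $\zeta$ put $|\zeta|=(d\mu_\zeta/d\mu)^{1/2}\in L^2(X)$; this is the pointwise norm of $\zeta$ in the direct integral decomposition over $X$.
The map $\zeta\mapsto|\zeta|$ is continuous and norm-preserving, and
\begin{equation}\label{herz}
|U_s\zeta|=\kappa_X(s)|\zeta|,\qquad|\<\zeta,\eta\>|\le\bigl\<|\zeta|,|\eta|\bigr\>.
\end{equation}
In particular, $\|U(f)\|\le\|\kappa_X(f)\|$ for $0\le f\in\ell^1(G)$.

\begin{thm}\label{powers}
For every large ideal $E$ of $B(G)$ there is a $G$-space $X$ such that $E_X\subset E^\infty$ and $C^*_{E^\infty}(G)$ has a faithful representation based on $X$.
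Consequently
\[
\lim_{n\to\infty}\|f\|_{[E^n]}=\|\kappa_X(f)\|\qquad\text{for all }0\le f\in\ell^1(G).
\]
\end{thm}

The commutative algebra in the proof consists of mean-field observables, as in the approach of Raggio and Werner \cite{RW} to St\o rmer's de Finetti theorem \cite{stormer}.

\begin{proof}
The formula follows from the first assertion, by \eqref{herz} and the equality $\lim_n\|f\|_{[E^n]}=\|f\|_{E^\infty}$.
For the first assertion, it suffices to realize a given state $\varphi$ of $C^*_{E^\infty}(G)$ as a vector state of a representation based on some $X$ with $E_X\subset E^\infty$.
We can then take a direct sum, and a disjoint union, over a countable weak* dense set of states.

Let $\pi$ be a faithful representation of $C^*_E(G)$ on $H$, of infinite multiplicity.
Then $\pi^{\otimes n}$ is a faithful representation of $C^*_{[E^n]}(G)$ of infinite multiplicity.
So there are unit vectors $\zeta_n\in H^{\otimes n}$ with $\<\pi_s^{\otimes n}\zeta_n,\zeta_n\>\to\varphi(s)$ for all $s$.
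Fix a free ultrafilter $\omega$ on $\N$.
The ultraproduct $\HH=\prod_\omega H^{\otimes n}$ carries a representation $U$ of $G$, in which $\zeta=(\zeta_n)$ has coefficient $\varphi$.

\emph{Step 1: a commutative algebra.}
For $T\in\LL(H^{\otimes k})$ and $n\ge k$, let $S_n(T)$ be the average of $T\otimes1\in\LL(H^{\otimes n})$ over all permutations of the factors.
Random subsets of $\{1,\dots,n\}$ of sizes $k$ and $l$ meet with probability at most $kl/n$.
So for $T'\in\LL(H^{\otimes l})$ and $n\ge k+l$,
\begin{equation}\label{meanfield}
\|S_n(T)S_n(T')-S_n(T\otimes T')\|\le\frac{2kl}n\|T\|\,\|T'\|.
\end{equation}
Put $\MM_k=\ell^\infty(\N,\LL(H^{\otimes k}))$.
For $a=(a_n)\in\MM_k$, let $\beta(a)$ be the operator $(S_n(a_n))_n$ on $\HH$.
The map $\beta$ is unital, positive, and equivariant on each $\MM_k$, and
\[
\beta(a)\beta(b)=\beta(a\otimes b)=\beta(b\otimes a).
\]
Thus the spaces $\beta(\MM_k)$ increase with $k$, and their union is a commutative $*$-algebra normalized by $U$.
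Let $Z$ be its weak closure.

We claim that for every self-adjoint normal functional $\psi$ on $Z$,
\begin{equation}\label{norming}
\lim_{k\to\infty}\bigl\|\psi\circ\beta|_{\MM_k}\bigr\|=\|\psi\|.
\end{equation}
By the Kaplansky density theorem, it suffices to approximate a contraction $\beta(a)$, with $a=a^*\in\MM_k$, by images of contractions.
For $m\ge k$ put $a^{(m)}=(S_m(a_n))_n\in\MM_m$, and note that $\beta(a^{(m)})=\beta(a)$.
By \eqref{meanfield}, for fixed $j$ we have $\|(a^{(m)})^j-(a^{\otimes j})^{(m)}\|\to0$ as $m\to\infty$.
Hence $\beta((a^{(m)})^j)\to\beta(a)^j$.
By the Weierstrass theorem, $\beta(g(a^{(m)}))\to g(\beta(a))$ for every continuous $g$.
Taking $g(t)=\max(-1,\min(t,1))$ proves the claim.

\emph{Step 2: the space $X$.}
Choose numbers $c_s>0$ with sum one, and define a normal state on $Z$ by
\[
\mu(z)=\sum_{s\in G}c_s\<zU_s\zeta,U_s\zeta\>.
\]
Its support $e$ is $G$-invariant, and its translates $s\mu$ have densities $r_s$ affiliated with $Ze$.
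By the cocycle identity, the von Neumann subalgebra of $Ze$ generated by the $r_s$ is $G$-invariant.
It is countably generated and $\mu$ is faithful on it, so it has the form $L^\infty(X,\mu)$ for a $G$-space $X$.
The subspace generated from $\zeta$ by $L^\infty(X)$ and $U(G)$ is separable, and it carries a representation based on $X$ with $\varphi$ as a vector state.

\emph{Step 3: $E_X\subset E^\infty$.}
For $0\le f\in L^2(X)$, let $\psi_f=\mu(f^2\,\cdot)$, a normal positive functional on $Z$.
Since the densities $r_s$ are functions on $X$, we have $\psi_{\kappa_X(s)f}=s\psi_f$ on all of $Z$.
As $Z$ is abelian, $\psi_f$ is given by a vector $(\eta_n)\in\HH$.
Let $D_{k,n}$ be the positive trace-class operator on $H^{\otimes k}$ defined by $\tr(D_{k,n}T)=\<S_n(T)\eta_n,\eta_n\>$.
Then
\[
\psi_f(\beta(a))=\lim_{n\to\omega}\tr(D_{k,n}a_n)\qquad\text{for }a\in\MM_k.
\]
The ultrapower of the trace class embeds isometrically in $\MM_k^*$, so the element $D_k(f)=(D_{k,n})_n$ of this ultrapower depends only on $f$.
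By \eqref{PS}, the square roots define a vector
\[
J_kf=(D_{k,n}^{1/2})_n
\]
in the ultrapower of $(H\otimes\bar H)^{\otimes k}$.
The map $J_k$ is equivariant and positively homogeneous, and
\[
\|J_kf\|=\|f\|_2,\qquad\|J_kf-J_kf'\|^2\le\|f^2-f'^2\|_1.
\]

Suppose that $ff'=0$.
Then $D_k(f+f')=D_k(f)+D_k(f')$, and \eqref{norming} gives
\[
\|D_k(f)-D_k(f')\|_1\to\|f\|_2^2+\|f'\|_2^2.
\]
For positive trace-class $D,D'$, with $p$ the support of $(D-D')_+$, we have
\[
\tr D+\tr D'-\|D-D'\|_1=2\tr(D(1-p))+2\tr(D'p).
\]
If this quantity is small and the traces are bounded, then $D$ and $D'$ are close in trace norm to $pDp$ and $(1-p)D'(1-p)$, which have orthogonal supports.
By \eqref{PS} it follows that, as $k\to\infty$,
\[
\|J_k(f+f')-J_kf-J_kf'\|\to0,\qquad\<J_kf,J_kf'\>\to0.
\]

Now take an ultraproduct over $k$, and put $Jf=(J_kf)_k$.
On nonnegative simple functions, $J$ is given by $J(\sum_it_i1_{Y_i})=\sum_it_iJ1_{Y_i}$ for disjoint sets $Y_i$, and the vectors $J1_{Y_i}$ are orthogonal.
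By continuity, $J$ extends to a linear equivariant isometry on $L^2(X)$.
The coefficients of the ultrapower of $(\pi\otimes\bar\pi)^{\otimes k}$ are bounded pointwise limits of elements of $[E^k]$, so they belong to $[E^k]$.
For the same reason, the coefficients of the ultraproduct over $k$ belong to $E^\infty$.
Hence $E_X\subset E^\infty$.
\end{proof}

\section{Counterexamples}\label{counter}

We first show that Theorem~\ref{classification} cannot be stated in terms of subgroups, even for discrete groups.

\begin{prop}\label{subgroups}
Let $G=\SL_2(\Z[\sqrt2])$, with the discrete topology, act on $L=\SL_2(\R)$ by left translation.
The idempotent ideal $E_L$ is strictly larger than $B_r(G)$.
However, if $\Lambda$ is a subgroup with $E_{G/\Lambda}\subset E_L$, then $E_{G/\Lambda}=B_r(G)$.
\end{prop}

\begin{proof}
Put $t_k=(\sqrt2-1)^k$ for $k\ge1$.
The Galois conjugate of $t_k$ has absolute value greater than $2$, so by the ping-pong lemma the matrices
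\[
\begin{pmatrix}1&t_k\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\t_k&1\end{pmatrix}
\]
generate a free group.
Let $f_k$ be the uniform probability on these matrices and their inverses.
Its reduced norm is $\sqrt3/2$ by Kesten's formula.
But $\|\kappa_L(f_k)\|\to1$, because the matrices tend to the identity in $L$.
So $E_L\ne B_r(G)$.

If $E_{G/\Lambda}\subset E_L$, then $G/\Lambda\preceq L$.
Evaluating the maps in \eqref{reiter} at the trivial coset gives asymptotically $\Lambda$-invariant probability measures on $L$.
Push them to the projective line and take a limit point; this is a $\Lambda$-invariant probability measure.
A subgroup of $\SL_2(\R)$ preserving such a measure is either relatively compact or preserves a set of one or two points.
In either case $\Lambda$ is virtually solvable, hence amenable, and so $E_{G/\Lambda}=B_r(G)$.
\end{proof}

We turn to \cite[Question~8.5]{KLQ}.
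Let $E_0$ be the weak* closure of $B(G)\cap C_0(G)$.
Let $E_{\wm}$ be the weak* closure of the ideal orthogonal to the almost periodic functions, which consists of the coefficients of the weakly mixing representations, that is, those with no nonzero finite-dimensional subrepresentation.

Fix $m\ge2$.
Let $L=\Symp_{2m}(\R)$, with its standard maximal compact subgroup $K$.
Let $\widetilde L$ be the metaplectic double cover and $\widetilde K$ the preimage of $K$.
Let $a_t\in L$ be the diagonal matrix with entries $e^t,e^{-t}$ on one symplectic plane and $1$ elsewhere; we use the same symbol for a lift to $\widetilde L$.
We need two classical facts.

The first concerns the Weil representation of $\widetilde L$ on $L^2(\R^m)$; see \cite{LV}.
The normalized Gaussian $v$ transforms under $\widetilde K$ by a character $\chi$.
The subrepresentation $\varpi$ generated by $v$ has coefficients vanishing at infinity, and
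\begin{equation}\label{gaussian}
|\<\varpi(a_t)v,v\>|=(\cosh t)^{-1/2}.
\end{equation}
By the theta transformation law, the cover splits over a finite-index subgroup $\Gamma$ of $\Symp_{2m}(\Z)$.
We regard $\Gamma$ as a lattice in $\widetilde L$.

The second is the uniform bound of Howe \cite{howe} and Oh \cite[Theorem~1.1]{oh}, applied to a long root.
There is a constant $C$ such that, for every unitary representation $\tau$ of the linear group $L$ without nonzero invariant vectors and all $K$-fixed unit vectors $\xi,\eta$,
\begin{equation}\label{oh}
|\<\tau(a_t)\xi,\eta\>|\le C(1+t)e^{-t}\qquad\text{for }t\ge0.
\end{equation}

\begin{thm}\label{weil}
Let $G=\Symp_{2m}(\Z)$ with $m\ge2$, and let $\sigma=\ind_\Gamma^G(\varpi|_\Gamma)$.
For every large ideal $E\ne B(G)$ there is an $n$ with $E_\sigma\not\subset[E^n]$.
In particular, neither $E_0$ nor $E_{\wm}$ is idempotent, and the comultiplications of $C^*_{E_0}(G)$ and $C^*_{E_{\wm}}(G)$ are not injective.
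\end{thm}

\begin{proof}
Suppose that $E_\sigma\subset E^\infty$.
By Theorem~\ref{powers}, $\sigma\prec U$ for a representation $U$ based on a $G$-space $X$ with $E_X\subset E$.
The representation $\kappa_X$ has no nonzero $\Gamma$-invariant vector.
Otherwise it would have a finite-dimensional subrepresentation, and tensoring with the conjugate would show that $1\in E$.

Put
\[
\widetilde U=\ind_\Gamma^{\widetilde L}(U|_\Gamma),\qquad\widetilde\kappa=\ind_\Gamma^{\widetilde L}(\kappa_X|_\Gamma).
\]
Then $\widetilde\kappa$ has no nonzero invariant vector.
Since $\Gamma$ is a lattice and $\varpi|_\Gamma\subset\sigma|_\Gamma$, continuity of induction gives
\[
\varpi\subset\varpi\otimes L^2(\widetilde L/\Gamma)\cong\ind_\Gamma^{\widetilde L}(\varpi|_\Gamma)\prec\widetilde U.
\]
Write $P_\chi$ and $P_1$ for the projections onto the $\widetilde K$-isotypic subspaces of $\chi$ and of the trivial character.
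By \eqref{gaussian},
\[
(\cosh t)^{-1/2}\le\|P_\chi\widetilde U(a_t)P_\chi\|.
\]

Apply the map $\zeta\mapsto|\zeta|$ to the values of the functions in the space of $\widetilde U$.
This gives a norm-preserving $\widetilde L$-equivariant map into the space of $\widetilde\kappa$, which again satisfies the inequality in \eqref{herz}.
It sends vectors transforming by $\chi$ to $\widetilde K$-fixed vectors.
Therefore
\[
\|P_\chi\widetilde U(a_t)P_\chi\|\le\|P_1\widetilde\kappa(a_t)P_1\|.
\]
The $\widetilde K$-fixed vectors lie in the subrepresentation of $\widetilde\kappa$ on which the kernel of $\widetilde L\to L$ acts trivially.
So \eqref{oh} applies, and
\[
(\cosh t)^{-1/2}\le C(1+t)e^{-t}\qquad\text{for all }t\ge0.
\]
This is false for large $t$, which proves the first assertion.

The coefficients of $\sigma$ vanish at infinity, so $E_\sigma\subset E_0\subset E_{\wm}$.
Since $G$ has property~(T), the trivial representation is not weakly contained in a weakly mixing one, and so $E_{\wm}\ne B(G)$.
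The first assertion thus applies to both ideals and shows that neither is idempotent.
\end{proof}

\begin{q}
Which countable ordinals occur as the least $\alpha$ with $E^{(\alpha)}=E^\circ$?
In particular, can the exactness hypothesis in Corollary~\ref{nakayama}(iii) be omitted?
\end{q}

\end{document}
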